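\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathcal{C}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1.}}
\newcommand{\cproof}[1]{\smallskip\noindent\emph{Proof of Claim #1.}}
\newcommand{\cqed}{\hfill{\tiny$\blacksquare$}\medskip}

\title{A thin tree goes a long way:\\ perfect matchings with no common odd cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\'a\v{c}ajov\'a and \v{S}koviera conjectured in 2005 that every bridgeless cubic graph has two perfect matchings whose intersection contains no odd edge-cut. This statement lies between the Fan--Raspaud Conjecture and the $S_4$-Theorem of Kardo\v{s}, M\'a\v{c}ajov\'a and Zerafa. We prove it for every cubic graph having a 2-factor whose odd circuits are sufficiently well connected to one another by the remaining edges. The required connectivity is an absolute constant, and nothing is assumed about the oddness, girth or cyclic connectivity of the graph. We also show that if the cyclic edge-connectivity exceeds an absolute constant, then every perfect matching has a partner such that deleting both leaves only paths of bounded length. For these graphs, this is the strongest of Mazzuoccolo's three conjectures up to the value of the bound. Both proofs use the recently announced strong thin tree theorem. The two conjectures remain open in general.
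\end{abstract}

\noindent\textbf{Keywords:} perfect matching, odd cut, 2-factor, thin tree, cubic graph, snark.\\
\textbf{MSC:} 05C70, 05C40, 05C15.

\section{Introduction}

The Berge--Fulkerson Conjecture \cite{Fulkerson} asks for six perfect matchings covering each edge of a bridgeless cubic graph twice. Any three of them would have empty intersection, and the existence of such a triple is the Fan--Raspaud Conjecture \cite{FR}. Since a perfect matching meets every odd edge-cut, any two members of such a triple would satisfy the following.

\begin{conjecture}[M\'a\v{c}ajov\'a \& \v{S}koviera, 2005 \cite{MS05}]\label{conj:MS}
Every bridgeless cubic graph has two perfect matchings whose intersection contains no odd edge-cut.
\end{conjecture}

This is known for graphs of oddness at most two \cite{KR,MS14}, for small graphs and traceable graphs \cite{FV}, and for claw-free graphs \cite{Zerafa}. In general, the intersection can be kept free of cuts of size three and five \cite{KKN}. Kardo\v{s}, M\'a\v{c}ajov\'a and Zerafa \cite{KMZ1} proved the $S_4$-Conjecture of Mazzuoccolo \cite{Mazz}, which is the part of Conjecture~\ref{conj:MS} dealing with a single odd circuit at a time. They then removed the parity condition for 3-connected graphs.

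\begin{theorem}[Kardo\v{s}, M\'a\v{c}ajov\'a \& Zerafa, 2023 \cite{KMZ2}]\label{thm:KMZ}
If $M$ is a perfect matching of a cyclically 3-edge-connected cubic graph $G$, then $G\setminus(M\cup N)$ is acyclic for some perfect matching $N$.
\end{theorem}

Some connectivity is needed here, by an example of Jin, Mazzuoccolo and Steffen \cite{JMS}. The same example refutes the last and strongest conjecture of \cite{Mazz}, which we therefore state as in \cite{KMZ2} but for 3-connected graphs only.

\begin{conjecture}[after Mazzuoccolo, 2013 \cite{Mazz}]\label{conj:paths}
Every 3-connected cubic graph $G$ has perfect matchings $M$ and $N$ such that each component of $G\setminus(M\cup N)$ is a path of order two or three.
\end{conjecture}

Theorem~\ref{thm:KMZ} protects the cut around each circuit of the 2-factor $G\setminus M$. For Conjecture~\ref{conj:MS} one has to protect the cut around every \emph{union} of circuits that has odd order. These cuts cross each other, and there may be exponentially many. We protect all of them at once, by finding a perfect matching that avoids a tree joining the odd circuits.

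For a collection $\C$ of circuits of $G\setminus M$, the \emph{link graph} $L(\C)$ has vertex set $\C$, and its edges are the edges of $M$ which join two different circuits of $\C$.

\begin{theorem}\label{thm:main}
There is a constant $k$ with the following property. Let $M$ be a perfect matching of a bridgeless cubic graph $G$, and let $\C$ be a collection of circuits of $G\setminus M$ which includes all the odd ones. Suppose that $L(\C)$ is $k$-edge-connected, and remains so after deleting any one vertex. Then $G$ has a perfect matching $N$ such that $M\cap N$ contains no odd edge-cut.
\end{theorem}

There is no condition on the chords of the circuits, or on the circuits outside $\C$. Our second result concerns Conjecture~\ref{conj:paths}.

\begin{theorem}\label{thm:paths}
There are constants $k$ and $\ell$ with the following property. Let $M$ be a perfect matching of a bridgeless cubic graph $G$. Suppose that every cyclic edge-cut with at most two edges outside $M$ has size at least $k$. Then $G$ has a perfect matching $N$ such that $G\setminus(M\cap N)$ is connected and each component of $G\setminus(M\cup N)$ is a path of order at most $\ell$.
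\end{theorem}

Neither hypothesis forces the graph to be close to 3-edge-colourable. Both are satisfied by graphs with cyclic 4-edge-cuts and arbitrarily large oddness (Proposition~\ref{prop:examples}).

These theorems do not settle the conjectures. Theorem~\ref{thm:main} says nothing when, for instance, every 2-factor has a short odd circuit, and our value of $\ell$ is far larger than three. Both theorems also depend on the strong thin tree theorem, which at present is available as a preprint \cite{OpenAI}.

The method has two sources. Kaiser, Kr\'al' and Norine \cite{KKN} obtain perfect matchings from a fractional perfect matching that is light on $M$ and heavy elsewhere. Asadpour, Goemans, M\k{a}dry, Oveis Gharan and Saberi \cite{AGMOS} balance a thin tree by a circulation. We use such a circulation to remove all the weight from the tree. For this the tree is chosen inside a bipartite subgraph, and its edges are spaced out along the circuits so that the small odd cuts survive.

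Theorem~\ref{thm:main} will be derived from the following statement, which is better suited to induction.

\begin{theorem}\label{thm:tree}
There is a constant $k$ with the following property. Let $M$ be a perfect matching of a bridgeless cubic graph $G$, let $\C$ be a non-empty collection of circuits of $G\setminus M$ which includes all the odd ones, and let $H$ be a spanning subgraph of $L(\C)$. Suppose that
\begin{itemize}
\item[(a)] $H$ is $k$-edge-connected; and
\item[(b)] every edge-cut of $G$ with exactly two edges outside $M$, and with a circuit of $\C$ on each side, has size at least $k$.
\end{itemize}
Then some perfect matching of $G$ is disjoint from some spanning tree of $H$.
\end{theorem}

To deduce Theorem~\ref{thm:main}, take $H=L(\C)$; if $\C$ is empty, then $M$ contains no odd edge-cut and there is nothing to prove. In a cut as in (b), the two edges outside $M$ lie on one circuit $C$. The cut therefore contains an edge-cut of $H-C$ (of $H$, if $C\notin\C$), and so (b) holds. Next, each side of an odd edge-cut contained in $M$ is a union of circuits of $G\setminus M$ and has odd order, so it contains a circuit of $\C$. Such a cut meets every spanning tree of $H$. Hence it is not contained in the perfect matching given by Theorem~\ref{thm:tree}.

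\subsection{Definitions and notation}

Graphs are finite and loopless, and parallel edges are allowed. Bridgeless graphs are taken to be connected. A \emph{circuit} is a connected 2-regular subgraph, and a graph with one vertex is regarded as $k$-edge-connected for every $k$. For an edge set $A$, we write $G\setminus A$ for the spanning subgraph obtained by deleting $A$.

For a vertex set $X$, let $\delta(X)$ be the set of edges with exactly one end in $X$. If $X$ is non-empty and proper, then $\delta(X)$ is an \emph{edge-cut}, whose \emph{sides} are $X$ and its complement. It is \emph{cyclic} if both sides induce subgraphs containing a circuit, and \emph{odd} if its size is odd. In a cubic graph, an edge-cut is odd if and only if both sides have odd order. The \emph{oddness} of a bridgeless cubic graph is the least number of odd circuits in a 2-factor.

Whenever a perfect matching $M$ of a cubic graph $G$ is fixed, $F$ denotes the 2-factor $E(G)\setminus M$. Every edge-cut has an even number of edges in each circuit of $F$. For a function $y$ on edges, $y(A)$ is the sum of $y$ over $A$.

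\section{Thin sets}\label{sec:thin}

Perfect matchings will be supplied by Edmonds' description of the perfect matching polytope, in the following form.

\begin{theorem}[Edmonds \cite{Edmonds}]\label{thm:edmonds}
Let $r>0$, and let $y$ be a non-negative function on the edges of a graph. Suppose that $y(\delta(v))=r$ for every vertex $v$, and $y(\delta(X))\ge r$ for every vertex set $X$ of odd order. Then every edge $e$ with $y(e)>0$ lies in a perfect matching on which $y$ is positive.
\end{theorem}

Taking $y\equiv1$ and $r=3$ shows that every edge of a bridgeless cubic graph lies in a perfect matching. Our other main tool is the strong thin tree theorem.

\begin{theorem}[OpenAI, 2026 \cite{OpenAI}]\label{thm:thin}
There is a constant $\gamma$ such that, for every $m\ge1$, every $m$-edge-connected graph on at least two vertices has a spanning tree $Q$ with $|Q\cap\delta(X)|\le\frac{\gamma}{m}|\delta(X)|$ for every vertex set $X$.
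\end{theorem}

For the rest of the paper we fix
\[
\lambda=\lceil18\gamma\rceil,\qquad r=2\lambda+2,\qquad k=2^{11}\lambda,\qquad \ell=24\lambda .
\]
Let $G$ be a cubic graph with a perfect matching $M$. Give each edge of $M$ the \emph{weight} $w(e)=1$ and each edge of $F$ the weight $w(e)=\lambda$. For $B\subseteq E(G)$, let $B^w$ be the graph obtained from $B$ by replacing each edge $e$ with $w(e)$ parallel edges.

\begin{definition}
Let $B\subseteq E(G)$. A set $T\subseteq B\cap M$ is \emph{thin in $B$} if
\[
|T\cap\delta(X)|\le\tfrac13\,w(B\cap\delta(X))\qquad\text{for every }X\subseteq V(G).
\]
\end{definition}

Let $y_0$ be equal to $1$ on $M$ and to $\lambda+\frac12$ on $F$, so that $y_0(\delta(v))=r$ for every vertex $v$. The next lemma moves the weight of $y_0$ away from a thin set.

\begin{lemma}\label{lem:correct}
Let $B\subseteq E(G)$ form a bipartite subgraph, and let $T$ be thin in $B$. Then there is a function $z$ on $E(G)$, vanishing outside $B$, such that $y=y_0+z$ has the following properties:
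\begin{itemize}
\item[(i)] $z(\delta(v))=0$, and hence $y(\delta(v))=r$, for every vertex $v$;
\item[(ii)] $y\ge0$, and $y$ vanishes on $T$;
\item[(iii)] $y(D)\ge r$ for every edge-cut $D$ which has at least four edges in $F$ or at least $k$ edges in total.
\end{itemize}
\end{lemma}

\begin{proof}
Direct all edges of $B$ from one colour class to the other. We look for a circulation $z$ on $B$ with $z(e)=-1$ for $e\in T$ and $|z(e)|\le w(e)/2$ for $e\in B\setminus T$. By Hoffman's circulation theorem (see \cite{Schrijver}), it exists provided that
\[
|T\cap\delta(X)|\le\tfrac12\,w\bigl((B\setminus T)\cap\delta(X)\bigr)\qquad\text{for every }X.
\]
This is a restatement of thinness, because the edges of $T$ have weight one. Extend $z$ by zero to $E(G)$. The edges of $B$ at a given vertex are either all entering or all leaving, so flow conservation gives (i).

We have $y=0$ on $T$, $y\ge\frac12$ on $M\setminus T$, and $y\ge(\lambda+1)/2=r/4$ on $F$. This proves (ii), and also (iii) for cuts with at least four edges in $F$.

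Finally, let $D$ have at most two edges in $F$ and at least $k$ edges in total. Then $\sigma=|D\cap M|\ge k-2\ge7\lambda+6$. Thinness gives $|T\cap D|\le(\sigma+2\lambda)/3$, and so
\[
y(D)\ge\frac{\sigma-|T\cap D|}{2}\ge\frac{\sigma-\lambda}{3}\ge r.\qedhere
\]
\end{proof}

\subsection{Two ways of keeping connectivity}

We shall twice pass to a subgraph without losing much connectivity. The first lemma is the standard property of a maximum cut.

\begin{lemma}\label{lem:maxcut}
Every set $W\subseteq E(G)$ has a subset $B$ which forms a bipartite subgraph and satisfies $w(B\cap\delta(X))\ge\frac12w(W\cap\delta(X))$ for every $X\subseteq V(G)$.
\end{lemma}

\begin{proof}
Colour the vertices with two colours so that the set $B$ of bichromatic edges of $W$ has maximum weight. If the inequality failed for $X$, then exchanging the colours on $X$ would increase this weight.
\end{proof}

The second lemma avoids a bounded number of conflicts per edge. Results of this kind, with better constants, follow from the work of Aharoni and Berger \cite{AB}. A direct argument is enough for us.

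\begin{lemma}\label{lem:conflict}
Let $H$ be a graph with $2^9m$ edge-disjoint spanning trees. Suppose that some pairs of edges of $H$ are declared to be in conflict, each edge being in conflict with at most eight others. Then $H$ has $m$ edge-disjoint spanning trees whose union contains no conflicting pair.
\end{lemma}

\begin{proof}
By Vizing's theorem, the conflicting pairs can be divided into nine families, each consisting of pairwise disjoint pairs. We treat the families one after another, each time discarding the edges outside the current trees. It thus suffices to show that, given $2s$ edge-disjoint spanning trees and one such family, there are $s$ edge-disjoint spanning trees whose union contains no pair from the family.

Let $\mathcal M_1$ be the union of $s$ copies of the graphic matroid. Let $\mathcal M_2$ be the partition matroid whose independent sets are those containing no pair from the family. The given trees form two disjoint bases of $\mathcal M_1$. The vector with value $\frac12$ on their edges and $0$ elsewhere lies in the independent set polytopes of both matroids, and its coordinates sum to the rank of $\mathcal M_1$. By Edmonds' matroid intersection theorem (see \cite{Schrijver}), it is a convex combination of common independent sets. One of these is a basis of $\mathcal M_1$, that is, a union of $s$ edge-disjoint spanning trees.
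\end{proof}

\section{Proof of Theorem~\ref{thm:tree}}

\begin{proof}
Suppose that $G$, $M$, $\C$ and $H$ form a counterexample with $|V(G)|$ minimum. Then $|\C|\ge2$, since otherwise the spanning tree has no edges.

Call a set $S\subseteq V(G)$ \emph{plain} if it has odd order and consists of
\begin{itemize}
\item the vertices of a path $P$ on some circuit $C$ of $F$, with $V(P)\ne V(C)$; and
\item the vertices of some (possibly no) other circuits of $F$, none of them in $\C$.
\end{itemize}
Circuits outside $\C$ are even, so $P$ has odd order. The cut $\delta(S)$ has exactly two edges in $F$, and therefore $\sigma(S)=|\delta(S)\cap M|$ is odd. If an edge of $H$ has an end in $S$, then that end lies on $P$, and the other end lies outside $S$.

\claim{1} If $S$ is plain and $|S|>1$, then $\sigma(S)\ge3$.

\cproof{1} Otherwise $\delta(S)$ is a 3-edge-cut. Let $G'$ be obtained by contracting $S$ to a vertex, and let $G''$ be obtained by contracting the complement of $S$. Both graphs are cubic and bridgeless.

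The edges of $M$ that remain in $G'$ form a perfect matching. In the complementary 2-factor, $P$ is replaced by one vertex, so the parity of $C$ does not change, and only even circuits outside $\C$ have disappeared. All edges of $H$ remain, and they join the same circuits as before. Hence (a) holds in $G'$. So does (b), since every edge-cut of $G'$ is an edge-cut of $G$ separating the corresponding circuits.

By minimality, $G'$ has a perfect matching $N'$ disjoint from a spanning tree of $H$. It contains exactly one edge of $\delta(S)$. Choose a perfect matching $N''$ of $G''$ through this edge. No edge of $H$ has both ends in $S$, so $N'\cup N''$ is a perfect matching of $G$ disjoint from the same tree. This is a contradiction.\cqed

On each circuit of $\C$, call the vertices incident with edges of $H$ its \emph{feet}, and list them in their cyclic order along the circuit.

\claim{2} There is a set $R\subseteq E(H)$ containing $2\lambda$ edge-disjoint spanning trees of $H$ such that, among any three consecutive feet of a circuit, at most one is incident with $R$.

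\cproof{2} By (a) and the theorem of Tutte and Nash-Williams (see \cite{Schrijver}), $H$ has $k/2=2^9\cdot2\lambda$ edge-disjoint spanning trees. Declare two edges to be in conflict if they have ends among three consecutive feet of one circuit. Each end of an edge accounts for at most four conflicts, so Lemma~\ref{lem:conflict} applies.\cqed

\claim{3} There are a set $B\subseteq F\cup R$ forming a bipartite subgraph and a set $T$, thin in $B$, which contains a spanning tree of $H$.

\cproof{3} Let $U$ be the set of vertices on circuits of $\C$, and let $W$ consist of the edges of these circuits together with $R$. Let $X$ be a non-empty proper subset of $U$. If $X$ splits a circuit, then $W\cap\delta(X)$ contains two edges of $F$. If it does not, then $W\cap\delta(X)$ contains at least $2\lambda$ edges of $R$. In both cases $w(W\cap\delta(X))\ge2\lambda$.

Take $B\subseteq W$ as in Lemma~\ref{lem:maxcut}. Then $B^w$ is a $\lambda$-edge-connected graph on $U$. Let $Q$ be the spanning tree of $B^w$ given by Theorem~\ref{thm:thin}, and put $T=Q\cap M$. Since $\gamma/\lambda\le\frac13$, the set $T$ is thin in $B$. Contracting the circuits of $\C$ in $Q$ shows that $T$ is connected and spanning in $H$.\cqed

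Apply Lemma~\ref{lem:correct} to $B$ and $T$, and let $y=y_0+z$ be the resulting function. Note that $z\ge-1$ on $R$ and $z=0$ on $M\setminus R$. The lemma takes care of the large cuts. The spacing of $R$ takes care of the small ones.

\claim{4} If $S$ is plain, then $y(\delta(S))\ge r$.

\cproof{4} By Lemma~\ref{lem:correct}(i) and Claim~1, we may assume that $\sigma=\sigma(S)\ge3$. Write $P=v_1v_2\dots v_{2m+1}$. Let $e_i$ be the edge of $M$ at $v_i$, and let $f$ and $f'$ be the two edges of $F$ in $\delta(S)$. In the sum $\sum_i(-1)^{i+1}z(\delta(v_i))=0$ the edges of $P$ cancel, which leaves
\[
z(f)+z(f')=\sum_i(-1)^iz(e_i).
\]
Every edge of $R$ with an end in $S$ is one of the $e_i$ and belongs to $\delta(S)$. Thus $z(\delta(S)\cap M)=\sum_iz(e_i)$, and
\[
z(\delta(S))=2\sum_{i\text{ even}}z(e_i)\ge-2\rho,
\]
where $\rho$ is the number of vertices of $P$ incident with $R$.

The feet on $P$ are consecutive. There are at most $\sigma$ of them, because their edges of $H$ all leave $S$. By Claim~2, $\rho\le\lceil\sigma/3\rceil$, and $\lceil\sigma/3\rceil\le(\sigma-1)/2$ for every odd $\sigma\ge3$. Consequently,
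\[
y(\delta(S))=(r-1)+\sigma+z(\delta(S))\ge r-1+\sigma-2\rho\ge r.
\]
\cqed

\claim{5} Every odd edge-cut $D$ of $G$ satisfies $y(D)\ge r$.

\cproof{5} By Lemma~\ref{lem:correct}(iii), we may assume that $|D|<k$ and that $|D\cap F|$ is $0$ or $2$. In the first case each side of $D$ contains an odd circuit of $F$, so $D$ contains an edge-cut of $H$, contrary to (a). In the second case, (b) shows that one side of $D$ contains no circuit of $\C$. This side is plain, and Claim~4 applies.\cqed

By Claim~5 and Theorem~\ref{thm:edmonds}, $G$ has a perfect matching on which $y$ is positive. It is disjoint from $T$, and $T$ contains a spanning tree of $H$. This contradicts the choice of $G$.
\end{proof}

\section{Proof of Theorem~\ref{thm:paths}}

\begin{proof}
If $F$ is a Hamiltonian circuit, then we can let $N$ consist of every second edge of $F$. So assume that $F$ has at least two circuits. Every edge-cut contained in $M$ is cyclic, and so has size at least $k$. In particular, each circuit of $F$ has at least $k$ vertices.

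Partition the vertex set of each circuit into paths of order at least $6\lambda$ and less than $12\lambda$, and call these paths \emph{segments}. No edge of $M$ has both ends in a segment $P$. Indeed, $\delta(P)$ would then be a cyclic edge-cut with two edges in $F$ and fewer than $k$ edges in total.

Every edge-cut of $G$ has weight at least $2\lambda$. Apply Lemma~\ref{lem:maxcut} with $W=E(G)$, and let $B$ be the resulting set. Then $B^w$ is a $\lambda$-edge-connected graph on $V(G)$.

\claim{1} We can assign to each segment $P$ a set $O_P$ of $\lambda$ edges of $B\cap M\cap\delta(P)$ so that these sets are pairwise disjoint.

\cproof{1} We have $w(\delta(P))\ge8\lambda$, and hence $w(B\cap\delta(P))\ge4\lambda$. The edges of $F$ contribute at most $2\lambda$ to this. So the graph formed by $B\cap M$ on the set of segments has minimum degree at least $2\lambda$. Orient it so that the in-degree and out-degree of each segment differ by at most one, and let $O_P$ consist of $\lambda$ edges directed out of $P$.\cqed

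\claim{2} There is a set $T$, thin in $B$, such that $F\cup T$ is connected and every segment has a vertex incident with $T$.

\cproof{2} Build a graph $A$ from $B^w$ as follows. For each segment $P$, add a new vertex $a_P$. For each $e\in O_P$, add an edge $e^*$ joining $a_P$ to the end of $e$ outside $P$. Each new vertex has $\lambda$ edges to $V(G)$, so $A$ is $\lambda$-edge-connected.

Let $Q$ be the spanning tree of $A$ given by Theorem~\ref{thm:thin}, and put $\theta=\gamma/\lambda\le\frac1{18}$. Let $T$ be the set of edges $e\in M$ such that $e\in Q$ or $e^*\in Q$. Since $Q$ reaches $a_P$, the set $T$ meets $O_P$. Identifying each circuit of $F$, together with the vertices $a_P$ of its segments, to one vertex shows that $F\cup T$ is connected.

It remains to check thinness. Let $X\subseteq V(G)$ and $b=w(B\cap\delta(X))$. Say that a segment is \emph{split} if it meets both $X$ and its complement, and let $s$ be the number of split segments. Each of them contains an edge of $F\cap\delta(X)$, so
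\[
\lambda s\le w(\delta(X))\le2b.
\]
Put $\widehat X=X\cup\{a_P:V(P)\subseteq X\}$. If $P$ is not split and $e\in O_P$, then $e^*\in\delta_A(\widehat X)$ if and only if $e\in\delta(X)$. Hence
\[
|\delta_A(\widehat X)|\le b+b+\lambda s\le4b.
\]
Each edge of $T\cap\delta(X)$ comes from an edge of $Q$ which either lies in $\delta_A(\widehat X)$ or is incident with $a_P$ for some split segment $P$. The degree of $a_P$ in $Q$ is at most $\theta\lambda$. Therefore
\[
|T\cap\delta(X)|\le4\theta b+\theta\lambda s\le6\theta b\le b/3.
\]
\cqed

Let $y$ be the function obtained from Lemma~\ref{lem:correct} for $B$ and $T$.

\claim{3} Every odd edge-cut $D$ of $G$ satisfies $y(D)\ge r$.

\cproof{3} For cyclic cuts this follows from the hypothesis and Lemma~\ref{lem:correct}(iii). Otherwise, one side $S$ of $D$ induces a forest of odd order. One colour class of this forest has at most $(|S|-1)/2$ vertices and meets all of its edges. So the sum of $y$ over the forest is at most $r(|S|-1)/2$, and $y(D)\ge r|S|-r(|S|-1)=r$.\cqed

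Theorem~\ref{thm:edmonds} now gives a perfect matching $N$ disjoint from $T$. The graph $G\setminus(M\cap N)$ contains $F\cup T$, so it is connected.

The graph $G\setminus(M\cup N)$ is contained in $F$. A vertex has degree two in it if its edge of $M$ belongs to $N$, and degree one otherwise. By Claim~2, every segment has a vertex of degree one. Hence each component is a path whose inner vertices include no whole segment. These inner vertices lie in at most two segments, so the path has order at most $2(12\lambda-1)+2=\ell$.
\end{proof}

We record two consequences. The first is the form of Conjecture~\ref{conj:MS} considered by Kaiser and Raspaud \cite{KR}. A \emph{join} of a cubic graph is the edge set of a spanning subgraph in which all degrees are odd.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, there are a perfect matching $N$ and a join $J$ with $M\cap N\cap J=\emptyset$.
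\end{corollary}

\begin{proof}
As $M\cap N$ contains no odd edge-cut, every component of $G\setminus(M\cap N)$ has even order. A connected graph of even order has a spanning subgraph with all degrees odd.
\end{proof}

The second follows at once from Theorem~\ref{thm:paths}, and should be compared with Theorem~\ref{thm:KMZ}.

\begin{corollary}
Let $G$ be a cyclically $k$-edge-connected cubic graph. For every perfect matching $M$ of $G$ there is a perfect matching $N$ such that $M\cap N$ contains no edge-cut and $G\setminus(M\cup N)$ consists of paths of order at most $\ell$.
\end{corollary}

Finally, we give the examples promised in the introduction.

\begin{proposition}\label{prop:examples}
For every positive integer $\omega$ there is a bridgeless cubic graph with oddness at least $\omega$ and a cyclic 4-edge-cut, which has a perfect matching satisfying the hypotheses of both Theorem~\ref{thm:main} and Theorem~\ref{thm:paths}.
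\end{proposition}

\begin{proof}
A \emph{block} consists of two paths $p_1p_2p_3p_4$ and $q_1q_2q_3q_4$ and the edges $p_1q_2$, $p_2q_4$, $p_3q_1$, $p_4q_3$. It is the Petersen graph with two adjacent vertices deleted. In a 3-edge-colouring of a block, each colour is missing at an even number of the vertices $p_1,p_4,q_1,q_4$. If $p_1$ and $p_4$ missed different colours, then $q_1$ and $q_4$ would miss the same two colours, and the colouring would extend to the Petersen graph. So $p_1$ and $p_4$ miss the same colour, and so do $q_1$ and $q_4$.

Let $G_0$ be a bridgeless cubic graph containing $2\omega$ disjoint copies of the Petersen graph minus a vertex. None of these copies is 3-edge-colourable. Choose a 2-factor $F_0$ of $G_0$; it has at least two circuits. For each edge $e$ of $F_0$ and each circuit $C$ of $F_0$ not containing $e$, insert $k$ blocks whose first paths subdivide $e$ and whose second paths subdivide edges of $C$. All blocks are vertex-disjoint. Let $G$ be the resulting graph, $F$ the subdivision of $F_0$, and $M$ its complement. Each block is one side of a cyclic 4-edge-cut.

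Any two circuits of $F$ are joined by at least $k$ edges. So Theorem~\ref{thm:main} applies with $\C$ the collection of all circuits of $F$. Consider a cyclic edge-cut with at most two edges in $F$. If it has a circuit of $F$ on each side, then its size is at least $k$. Otherwise one side is a path of $F$ with a chord. This chord is an edge of $G_0$, so the path contains an entire subdivided edge of $F_0$, and at least $k$ edges leave it for other circuits. Thus Theorem~\ref{thm:paths} applies as well.

Suppose that $G$ has a 2-factor with $s$ odd circuits. Deleting one edge from each of them leaves a 3-edge-colourable graph. Call an edge of $G_0$ \emph{spoilt} if it, an edge of its subdivision, or an edge of a block inserted on it has been deleted. At most $2s$ edges are spoilt. By the first paragraph, the first and last edges of the subdivision of an unspoilt edge receive the same colour. So the unspoilt edges of $G_0$ are 3-edge-colourable, which forces $2s\ge2\omega$.
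\end{proof}

\end{document}
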